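# A bound on the latitude and longitude dependence of G from the null energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mbelek and Lachièze-Rey proposed that a scalar field Φ, excited by the geomagnetic field, makes the effective gravitational constant $G_{eff}=G/\Phi$ vary by $10^{-3}$ over the Earth's surface. The objections raised since then depend on the scalar couplings, and have been answered within modified models. We derive a limit in which no coupling or potential appears. Consider a static isolated body of mass $M$ whose Einstein frame metric obeys the null energy condition and is flat to within 1%, in value and in gradient. We prove, without linearization, that $G_{eff}=GN^2(1+D)$, where $N$ is the rate of local clocks, $D\ge0$, and the mean of $D$ on a sphere of radius $R$ is at most $4.7\,GM/Rc^2$. For the Earth this is $3.3\times10^{-9}$. As the 1% tolerance is reduced, the coefficient tends to the optimal value $2\sqrt2$. If the active mass density nowhere exceeds $2\times10^4$ kg m$^{-3}$, the values of $G_{eff}$ at any two laboratories agree to $6.2\times10^{-9}$, five orders of magnitude below the proposed effect.

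PACS numbers: 04.20.Cv, 04.50.Kd, 04.80.Cc, 06.20.Jr

## 1 Introduction

The best measurements of the gravitational constant have relative uncertainties near $1.2\times10^{-5}$, yet the accepted results are spread over about $5\times10^{-4}$ [1, 2]. The disagreement recently motivated a repetition of the BIPM experiment at another site [3]. It is therefore useful to know how much $G$ can really differ between two places on Earth.

Mbelek and Lachièze-Rey [4] attributed the spread to a Kaluza-Klein scalar Φ, coupled strongly to electromagnetism through a second scalar ψ (the KKψ theory). They found

$$\Phi=1-k\,(a/r)^4\cos^2\vartheta ,\tag{1}$$

where $a$ is the Earth's radius and ϑ the geomagnetic colatitude. Their fit corresponds to $k=(1.0\pm0.2)\times10^{-3}$.

The ensuing debate has concerned the couplings. Rathke [5] argued that the model violates the equivalence principle by four orders of magnitude. Mbelek disputed this [6], and later pointed out that the coupling used in [5] was too large by $10^6$ through a conversion of units [7]. Minotti [8] noticed that (1) implies a very large force on neutral matter. He then gave a nonlinear solution intended to avoid that force, in which $G_{eff}$ still varies by $\pm5\times10^{-4}$ [9]. In [7] the force is cancelled by a direct coupling of ψ to matter, and satellite tests are avoided by letting the couplings vanish at low density.

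Strong limits exist on the dependence of $G$ on time [10] and on orbital distance [11], but they do not compare different sites on the ground. In screened scalar theories, the excursion of Φ is known to be limited by the Newtonian potential [12]. Those arguments use the scalar field equation with matter as its source, and so do not cover a strong electromagnetic source.

Here we bound the geographical variation without using any scalar field equation. The main step is an upper bound on the mean gravitational redshift in terms of the total mass, under the null energy condition and with no spatial symmetry. To our knowledge this bound is new. The sign of the redshift under that condition is known, from linear theory [13] and from volume comparison [14].

Section 2 gives the assumptions and section 3 the derivation. Section 4 applies the result to the measurements, and section 5 discusses satellites, scalar forces and the limits of the argument. Two technical steps are left to the appendices.

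## 2 Theoretical background

Consider a theory whose action contains the term $c^4\Phi R/16\pi G$, with $\Phi\to1$ far from the Earth. As in [4], the quantity studied is $G_{eff}=G/\Phi$. We introduce the Einstein frame metric $g^*$ and define $T^*$ by

$$g^*_{\mu\nu}=\Phi\,g_{\mu\nu},\qquad R^*_{\mu\nu}-\tfrac12R^*g^*_{\mu\nu}=\frac{8\pi G}{c^4}\,T^*_{\mu\nu}.\tag{2}$$

We take $g$ to be the metric whose proper time is read by caesium clocks. If matter couples directly to the scalars, this is arranged by rescaling $g$ and Φ together at fixed $g^*$ [15]. Since the SI also fixes $c$ and $\hbar$, $G/\Phi$ is then the value of the constant in local SI units.

For a static field we write

$$g^*=-n^2c^2dt^2+h_{ij}\,dx^idx^j,\qquad n^2=\Phi N^2,\tag{3}$$

where $N$ is the rate of a clock at rest relative to one at infinity. It follows identically that

$$G_{eff}=GN^2(1+D),\qquad D=n^{-2}-1 .\tag{4}$$

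Since $N$ is measured, the problem is to bound $D$. We make three assumptions.

- **(i) Null energy condition.** $T^*_{\mu\nu}l^\mu l^\nu\ge0$ for every null vector $l$.

- **(ii) Static isolated body.** The metric (3) is smooth on $\mathbb R^3$. At large $r=|x|$, $n$ tends to 1 and $h$ to a constant matrix, with errors $O(r^{-1})$ and first derivatives $O(r^{-2})$. Also $T^*=O(r^{-4})$.

- **(iii) Moderately weak field.** With $\varepsilon=0.01$, for every unit direction $e$ and in the matrix operator norm,
$$\|g^*-\eta\|\le\varepsilon,\qquad\|\partial_eg^*\|\le\frac{\varepsilon}{\max(r,a)},\tag{5}$$
where $\eta=\mathrm{diag}(-1,1,1,1)$.

Assumption (iii) allows fields several million times stronger than the known terrestrial one. It leaves room for $n^2$ to vary as in (1), whether the origin is at the Earth's centre or on its surface.

Assumption (i) holds in the models discussed above. For Brans-Dicke type equations with parameter $\omega(\Phi)$, the transformation (2) gives

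$$T^*_{\mu\nu}l^\mu l^\nu=\frac{c^4}{8\pi G}\left(\omega+\tfrac32\right)(l\cdot\partial\ln\Phi)^2+\frac1\Phi\left(T^{(m)}+T^{(EM)}+T^{(\psi)}\right)_{\mu\nu}l^\mu l^\nu .\tag{6}$$

Equations (4)–(7) of [4] have $\omega=0$, a positive permittivity, and $T^{(\psi)}_{\mu\nu}l^\mu l^\nu=\Phi\,(l\cdot\partial\psi)^2$. With ordinary matter, every term of (6) is then nonnegative. The potential and the source term of ψ multiply $g_{\mu\nu}$, so they drop out whatever their sign, size, or dependence on temperature and density. The version of [9] has $2\omega+3<0$, but its relations (8), (10) and (14) make the two scalar terms of (6) cancel.

Finally, let Δ and $dV$ be the Laplacian and volume element of $h$. The Komar mass is

$$m=\frac{GM}{c^2}=\frac1{4\pi}\int\Delta n\,dV .\tag{7}$$

It equals the ADM mass of $g^*$, so that $Mc^2$ is the conserved total energy of the body and its fields [16].

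## 3 Static solutions in the presence of arbitrary fields

Set $G=c=1$. Let ρ and $S_{ij}$ be the energy density and stress of $T^*$, and ∇ the connection of $h$. The time-time Einstein equation and the Bianchi identity read

$$\Delta n=4\pi n(\rho+\mathrm{tr}\,S),\qquad\nabla_j(nS^{ij})=-\rho\,\nabla^in .\tag{8}$$

Neither ρ nor the active density $\rho+\mathrm{tr}\,S$ has a definite sign. Large sources of opposite signs could therefore add up to a small $m$. We use the second equation to exclude this.

Put $P_{ij}=S_{ij}+\rho h_{ij}$. Assumption (i) says that $P$ is positive semidefinite, and (8) becomes

$$\Delta n=4\pi n(\mathrm{tr}\,P-2\rho),\qquad\nabla_j(nP^{ij})=n\nabla^i\rho .\tag{9}$$

Take a bounded function $f$ and a vector field $X=O(r)$ such that $\nabla_i(nX^i)=2nf$. Contract the second equation of (9) with $X$ and integrate by parts. The boundary terms are $O(1/r)$ and vanish, which gives

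$$\int nP^{ij}\nabla_iX_j\,dV=2\int nf\rho\,dV.$$

This eliminates ρ from the first equation:

$$\frac1{4\pi}\int f\,\Delta n\,dV=\int nP^{ij}\left(fh_{ij}-\nabla_{(i}X_{j)}\right)dV .\tag{10}$$

For $f=1$, this is a curved space form of von Laue's virial identity. In appendix B we construct $X$ for two choices of $f$ and show that, as quadratic forms,

$$fh-\nabla X\ge0.267\,h\qquad\text{for }f=1,\tag{11}$$

$$fh-\nabla X\le0.545\,h\qquad\text{for }f=f_R=\min\{1,(R/r)^{\sigma}\},\quad\sigma=0.9 .\tag{12}$$

We also show there that $\Delta f_R\le0$ for $r>R$. Since $P\ge0$, relations (7), (10) and (11) give

$$\int n\,\mathrm{tr}\,P\,dV\le3.75\,m .\tag{13}$$

Now set $u=1-n$, which is nonnegative by appendix A. Write $A^{ij}=\sqrt{\det h}\,h^{ij}$ and $A_{rr}=A^{ij}x_ix_j/r^2$, with $x_i=x^i$. Let $\langle\cdot\rangle_r$ be the mean over solid angle at radius $r$, and define $F(r)=\langle uA_{rr}\rangle_r$. Two integrations by parts, with no contribution from infinity, yield

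$$\frac1{4\pi}\int f_R\,\Delta n\,dV=\sigma RF(R)-\frac1{4\pi}\int_{r>R}u\,\Delta f_R\,dV\ \ge\ \sigma RF(R).\tag{14}$$

By (10), (12) and (13), the left side is at most $0.545\times3.75\,m$. Hence

$$F(R)\le2.28\,m/R .\tag{15}$$

From (5) we have $A_{rr}\ge(1-\varepsilon)/\sqrt{1+\varepsilon}>0.985$ and $D=u(1+n)/n^2\le2.016\,u$. We have thus proved that, under (i)–(iii) and for every $R>0$,

$$\boxed{\;D\ge0,\qquad\langle D\rangle_R\le4.7\,\frac{GM}{Rc^2}\;}\tag{16}$$

The coefficient is close to the best possible. As $\varepsilon\to0$, appendix B allows $\sigma\to1$, and the constants in (11) and (12) tend to $1/3$ and $\sqrt2/3$. The coefficient in (16) then tends to $2\sqrt2$.

This value is attained, to first order in $m/R$, by a vacuum bubble of radius $L=\sqrt2R$. Give its wall equal surface energy and tension μ, and its interior $p=-\rho=2\mu/L$. The bubble is in equilibrium and satisfies (i). Its active density is $-\mu$ per unit area on the wall and $4\mu/L$ inside, so $m=4\pi\mu L^2/3$. In the interior $u=3m/L-2mr^2/L^3$, whence $D(R)=2\sqrt2\,m/R$.

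A bound on the mean still permits a peak at one laboratory. To limit this, we assume (iii) in coordinates centred on the laboratory, with $h_{ij}(0)=\delta_{ij}$. Relation (5) gives $|\partial D|\le1.03\,\varepsilon/a$, so that $D(0)\le4.7\,m/R+1.03\,\varepsilon R/a$ for every $R$. Minimizing over $R$,

$$D(0)\le0.441\sqrt{m/a}.\tag{17}$$

A much stronger bound follows if the active density is bounded above:

$$\rho+\mathrm{tr}\,S\le\rho_0 .\tag{18}$$

The gradient energy of a static scalar cancels in $\rho+\mathrm{tr}\,S$, so (18) places no limit on that energy.

The quantity $4\pi F(r)$ is the flux of $uA^{ij}x_j/r^3$ through the sphere of radius $r$. The divergence theorem therefore gives

$$F'(r)=\frac1{4\pi r^2}\int_{|x|<r}\Delta u\,dV+\frac1r\left\langle u\sqrt{\det h}\,K_1\right\rangle_r ,\tag{19}$$

where $K_1$ is defined in (31) and satisfies $K_1\ge-8.6\,\varepsilon r/a$ for $r\le a$. Using $\Delta u\ge-4\pi\rho_0$, $dV\le(1+\varepsilon)^{3/2}d^3x$ and $\sqrt{\det h}\le(1+\varepsilon)A_{rr}$, we find

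$$F'\ge-4.26\,\rho_0r-0.087\,F/a .$$

Since $F(0)=u(0)$, integration up to any $\ell\le a$ and use of (15) give

$$u(0)\le e^{0.087}\left(2.28\,m/\ell+2.13\,\rho_0\ell^2\right).$$

We choose $\ell^3=m/2\rho_0$ and restore the units. For $\rho_0\ge M/2a^3$, the value at the laboratory obeys

$$\boxed{\;0\le D\le7.4\,\frac{GM}{c^2}\left(\frac{2\rho_0}{M}\right)^{1/3}\;}\tag{20}$$

## 4 Comparison with laboratory measurements

Two observational inputs are needed. The first is the rate of clocks. Ground clocks follow the usual redshift law, as their routine international comparison shows. Altitude and latitude together change $N^2$ by less than $5\times10^{-12}$.

The second is the Earth's inertial mass, for which we take the accepted $M=5.972\times10^{24}$ kg. Then $m=4.435$ mm and $m/a=6.96\times10^{-10}$. To reach $10^{-4}$ in (16), $M$ would have to be $3\times10^4$ times larger. But the Earth's monthly motion about the barycentre shows it to be only 81.3 times as massive as the Moon, which has no global magnetic field.

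We rescale the polar axis so that the reference ellipsoid becomes a sphere, which uses only part of the tolerance (5). Then (16) gives

$$\langle D\rangle_a\le3.3\times10^{-9}.\tag{21}$$

As $D\ge0$, this also limits every angular pattern. A term $k\cos^2\vartheta$ requires $|k|\le3\langle D\rangle_a$, and a term $k_1\cos\vartheta$ requires $|k_1|\le\langle D\rangle_a$.

For two individual sites, (17) limits the relative difference of $G_{eff}$ to $1.2\times10^{-5}$, with no assumption on the density. With (18), we obtain

$$\frac{|G_{eff}(1)-G_{eff}(2)|}{G}\le6.2\times10^{-9}\left(\frac{\rho_0}{2\times10^4\ \mathrm{kg\,m^{-3}}}\right)^{1/3}.\tag{22}$$

The reference density exceeds that at the Earth's centre, $1.3\times10^4$ kg m$^{-3}$. Even new fields a million times denser would only raise the limit to $6.2\times10^{-7}$. Table 1 collects the results.

| Quantity | Fitted or observed | Upper limit |
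|---|---|---|
| Amplitude of $\cos^2\vartheta$ [4, 7] | $(1.0\pm0.2)\times10^{-3}$ | $1.0\times10^{-8}$ |
| Amplitude of $\cos\vartheta$ [9] | $5\times10^{-4}$ | $3.3\times10^{-9}$ |
| Sèvres (BIPM-14) minus Boulder (JILA-18) [1] | $(4.4\pm0.4)\times10^{-4}$ | $6.2\times10^{-9}$ |

*Table 1: Relative variations of $G_{eff}$. Only the last line uses (18), with $\rho_0=2\times10^4$ kg m$^{-3}$.*

We can also bound the improvement that any allowed variation brings to a fit. For the 44 measurements used in [4], a constant $G$ gives $\chi^2=97.0$ and relation (1) gives $\chi^2=70.1$. All the relative uncertainties exceed $1.37\times10^{-5}$.

Give each measurement its own adjustable shift within the range (22), that is $\pm3.1\times10^{-9}$ about a common value. By the triangle inequality, $\sqrt{\chi^2}$ changes by at most

$$\sqrt{44}\;\frac{3.1\times10^{-9}}{1.37\times10^{-5}}\simeq1.5\times10^{-3}.$$

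Thus $\chi^2$ can decrease by at most 0.03, whereas the decrease found in [4] is 26.9. That correlation cannot come from a variation of $G_{eff}$ satisfying our assumptions.

## 5 Discussion and conclusion

Equation (4) locates the difficulty with the original proposal. Appendix A of [4] contains the weak field form of the first equation (8), as a Poisson equation for $\Phi g_{00}$. Its solution divides the whole of $g_{00}$ by Φ, not only the Newtonian term. With (1), proper time at the magnetic poles would gain more than 40 s per day on that at the magnetic equator. This is the counterpart of the force noticed in [8].

Our result shows that the later modifications cannot remove this effect while keeping the variation of $G_{eff}$. A direct coupling to matter which restores the observed $N$ also makes $G_{eff}$ uniform in laboratory units. Nonlinear scalar terms and density dependent couplings do not enter (16) at all.

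For the original model, with geodesic motion and a constant coupling outside the Earth, satellites give a further first order estimate. The potential contains the nonharmonic term $\frac12c^2k(a/r)^4\cos^2\vartheta$. This lowers the value of $GM$ inferred from a circular orbit by the fraction $2\xi k(a/m)(a/r)^3$, where ξ is the orbital mean of $\cos^2\vartheta$. For LAGEOS the fraction is $4.0\times10^8\,\xi k$, with $\xi\simeq\frac13+0.10$. The second contribution may be absorbed in the fitted quadrupole, so we take $\xi\ge0.23$.

Adler [11] finds that the lunar and LAGEOS values of $GM$ differ by the fraction $(0.3\pm4)\times10^{-9}$. At two standard deviations this gives $|k|\lesssim10^{-16}$. Unlike (16), this estimate depends on the model, and it rests on published values of $GM$ rather than on a new orbital fit.

A Cavendish experiment may also respond to scalar exchange between its masses. For light scalars with a positive definite kinetic metric $\gamma_{ab}$, it measures $G_{eff}(1+\alpha^2)$, where α is the norm of the scalar coupling to matter [17]. A constant α changes nothing above, and a variable α is limited by (13), as follows.

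Let $d$ be the $\gamma$-distance of the scalars from their asymptotic value. If the other fields obey (i), the normalization of [17] gives $4\pi\,\mathrm{tr}\,P\ge|\nabla d|^2$. Along each radial line, the Cauchy-Schwarz inequality gives $d(a)^2\le a^{-1}\int_a^\infty(\partial_rd)^2r^2dr$. Since the eigenvalues of $nA$ exceed 0.98, relation (13) implies

$$\langle d^2\rangle_a\le3.83\,m/a<2.7\times10^{-9}.\tag{23}$$

Suppose that $|\alpha-\alpha_\infty|\le\beta d$, and take $\alpha_\infty<3.6\times10^{-3}$ from the Cassini measurement [18]. Then

$$\langle|\alpha^2-\alpha_\infty^2|\rangle_a\le3.8\times10^{-7}\beta+2.7\times10^{-9}\beta^2 .\tag{24}$$

A mean effect of $10^{-4}$ would need $\beta>130$. We have not excluded such steep couplings, nor other new forces acting within the apparatus.

The proof also does not cover fields that violate the null energy condition or the bounds (5). It treats the Earth as static and isolated, as does [4]. The parameters thereby neglected are $(\Omega a/c)^2\simeq2\times10^{-12}$ for the rotation and less than $10^{-16}$ for the tidal potential.

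Within these assumptions, the geographical variation of $G/\Phi$ is at most a few times $GM/ac^2$, however strongly the scalars couple to the geomagnetic field. Where [4] predicts a difference of $10^{-3}$ between pole and equator, relation (22) allows $6.2\times10^{-9}$. The disagreement between laboratories must then have another cause.

## 6 Appendix A

We show that $n\le1$. This is the Bishop-Gromov argument for static metrics obeying (i) [14], reproduced for completeness.

The optical metric $\hat h=h/n^2$ is complete by (5). Let τ be the $\hat h$-distance from a point $p$. The $\hat h$-geodesics from $p$ are the projections of light rays, with affine parameter $\lambda=\int n^2d\tau$. Write the $h$-area element of the wavefront as $Y^2d\Omega$, where $d\Omega$ is the solid angle at $p$.

Up to the cut point, the Raychaudhuri equation and (i) give $d^2Y/d\lambda^2\le0$. Near $p$ we have $Y\simeq n(p)\tau\simeq\lambda/n(p)$. Hence $Y\le\lambda/n(p)$, and the $\hat h$-area element satisfies

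$$\frac{Y^2}{n^2}\,d\Omega\le\frac{\lambda^2}{n^2\,n(p)^2}\,d\Omega .\tag{25}$$

Along minimizing geodesics, $n\to1$ and $\lambda/\tau\to1$ as $\tau\to\infty$, uniformly in the direction. The $\hat h$-ball of radius τ therefore has volume at most $(1+o(1))\,4\pi\tau^3/3n(p)^2$. By (ii), this volume is asymptotic to $4\pi\tau^3/3$. It follows that $n(p)\le1$.

## 7 Appendix B

Let $f$ be 1 or $f_R$, and put $w=n\sqrt{\det h}$. Define

$$X^i=b\,x^i,\qquad b(x)=2\int_0^1s^2f(sr)\,W_s\,ds,\qquad W_s=\frac{w(sx)}{w(x)} .\tag{26}$$

Then $X$ is locally Lipschitz and $\partial_i(wbx^i)=2wf$, which is the required condition $\nabla_i(nX^i)=2nf$.

Let $q=(1+\varepsilon)^2/(1-\varepsilon)^2<1.04082$. Since $w^2=|\det g^*|$, the bounds (5) give $q^{-1}\le W_s\le q$ and $r|\partial\ln w|\le2\varepsilon/(1-\varepsilon)$. Consequently

$$b\le\tfrac23q<0.694,\qquad r|\partial b|\le b_1+\frac{4\varepsilon}{1-\varepsilon}\,b,\qquad b_1:=2\int_0^1s^3r\,|f'(sr)|\,W_s\,ds\le b .\tag{27}$$

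For a vector $v$ with $h(v,v)=1$, the Lie derivative of $h$ along $X$ gives

$$(\nabla X)(v,v)=b+\tfrac12b\,(x^k\partial_kh)(v,v)+(v\cdot\partial b)\,h(x,v).$$

Here $|v|^2\le1/(1-\varepsilon)$ and $|h(x,v)|\le r\sqrt{1+\varepsilon}$. Therefore

$$|(\nabla X)(v,v)-b|\le\frac{\varepsilon b}{2(1-\varepsilon)}+q^{1/4}r|\partial b|\le b_1+0.056\,b\le b_1+0.039 .\tag{28}$$

For $f=1$ we have $b_1=0$. Then $f-(\nabla X)(v,v)\ge1-0.694-0.039=0.267$, which is (11).

For $f=f_R$, put $y=\min(1,R/r)$, so that $f=y^\sigma$. The combination $f+rf'$ equals 1 for $r<R$ and is nonnegative beyond. Hence

$$b-b_1\ge\frac2q\int_0^ys^2ds\ge0.64\,y^3,\tag{29}$$

$$f-(\nabla X)(v,v)\le y^{0.9}-0.64\,y^3+0.039 .\tag{30}$$

The function $y^{0.9}-0.64\,y^3$ is largest at $y^{2.1}=15/32$, where it is less than 0.506. This proves (12). In the limit $\varepsilon\to0$, $\sigma\to1$, the corresponding maximum is that of $y-\frac23y^3$, namely $\sqrt2/3$.

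It remains to estimate the Laplacian of a power of $r$. Define $K_\sigma$ by

$$\partial_i\left(A^{ij}x_j\,r^{-\sigma-2}\right)=\sqrt{\det h}\;r^{-\sigma-2}K_\sigma ,\tag{31}$$

so that $\Delta r^{-\sigma}=-\sigma r^{-\sigma-2}K_\sigma$. Explicitly,

$$K_\sigma=\delta_{ij}h^{ij}-(\sigma+2)\frac{h^{ij}x_ix_j}{r^2}+x_j\partial_ih^{ij}+h^{ij}x_j\,\partial_i\ln\sqrt{\det h}.$$

By (5), the last two terms are at most $3\varepsilon/(1-\varepsilon)^2$ and $\frac32\varepsilon/(1-\varepsilon)^2$ in absolute value. Evaluating the first two in a Euclidean orthonormal basis containing $x/r$, we obtain

$$K_\sigma\ge\frac2{1+\varepsilon}-\frac{\sigma+1}{1-\varepsilon}-\frac{9\varepsilon}{2(1-\varepsilon)^2}.\tag{32}$$

For $\sigma=0.9$ the right side is positive, about 0.015. Thus $\Delta f_R\le0$ for $r>R$. The same holds for any fixed $\sigma<1$ when ε is small enough.

Finally, suppose that $h_{ij}(0)=\delta_{ij}$ and $r\le a$. Then $\|h-I\|$ and $r\|\partial_eh\|$ are both at most $\varepsilon r/a$, so (32) holds with $\varepsilon r/a$ in place of ε. For $\sigma=1$ this gives $K_1\ge-8.6\,\varepsilon r/a$, as used in (19).
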